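\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb S^3}
\newcommand{\su}{\mathfrak{su}}

\begin{document}
\title[Division Composition Algebras via $\su_2$-Subgroups]{A Short Proof of the Classification of Real Division Composition Algebras with Non-Abelian Derivation Algebra}
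\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Alsaody's classification of the finite-dimensional real division composition algebras whose derivation algebra is not abelian. We sort the algebras by the action of a single copy of $\su_2$, and use this action to choose the two elements in Kaplansky's trick. The choice yields both the list of algebras and the isomorphism criteria. No earlier structure theory for these algebras is assumed.
\end{abstract}

\maketitle

\section{Introduction}
A finite-dimensional real division composition algebra is a Euclidean space with a bilinear product satisfying $\|xy\|=\|x\|\|y\|$. Each such algebra arises from $\R$, $\C$, $\HH$ or $\OO$ by twisting the product with two orthogonal maps \cite{Alb,Ka}. In dimension eight it is hard to decide when two twists give isomorphic algebras, since the general criterion involves triality \cite{Ca,Al2}.

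More can be said when the algebra has many automorphisms. Benkart and Osborn \cite{BO1,BO2} studied real division algebras as modules over their derivation algebras, and \DJ okovi\'c and Zhao \cite{DZ} worked with the automorphism groups. Composition algebras with large derivation algebras were treated by Elduque and P\'erez-Izquierdo \cite{EP}. P\'erez-Izquierdo \cite{P} then constructed families containing all division composition algebras with non-abelian derivation algebra, in characteristic other than 2 and 3. Over $\R$, Alsaody \cite{Al} solved the isomorphism problem for these families and obtained an explicit classification. His proof, the only one known to us, takes from \cite{EP,P} a division into eight blocks and an exhaustive list for each. It then determines the isomorphisms block by block, and ends with a computation of stabilizers and transversals.

Here we prove the classification directly, including the part that \cite{Al} quotes from \cite{EP,P}. The families are those of \cite{P} and the result is that of \cite{Al}. Decomposing an algebra under $\su_2$, and passing to a unital algebra with the same symmetries, are also familiar methods from the papers above. What we add is the observation that three of the four families are instances of one statement. The group $SO_4\subset\Aut(\OO)$ has three classes of subgroups with Lie algebra $\su_2$, and it splits $\OO$ into three irreducible summands. Each subgroup is matched with a summand on which both twisting maps can be made the identity, and once this is done, the isomorphism problem becomes a conjugacy problem under $SO_4$. Triality is needed only once, for four algebras. We use classical facts on $\OO$, the Okubo algebra and compact Lie groups, which are stated where they are needed.

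The rest of this section sets up the tools and disposes of dimension at most four. Section 2 collects the facts on the two model algebras. In Section 3 we find all algebras with a prescribed action of $\su_2$. Section 4 shows that the action may be forgotten, which gives the main result, Theorem \ref{T:main}. Section 5 selects one algebra from each isomorphism class.

\subsection{Preliminaries}
All algebras are real, non-zero and finite-dimensional; they need not be associative or unital. Let $\mathcal A$ be the class of \emph{division composition algebras}, that is, of algebras $A$ whose multiplication operators $L_x$ and $R_x$ are bijective for $x\neq0$, and which carry a non-degenerate quadratic form $Q$ with $Q(xy)=Q(x)Q(y)$. If $Q$ vanished at some $x\ne0$, it would vanish on $xA=A$. So $Q$ is definite, and it is positive since $Q(x^2)=Q(x)^2$. Thus $A$ is Euclidean, and its non-zero subalgebras belong to $\mathcal A$. As $|\det L_x|=\|x\|^{\dim A}$, isomorphisms are isometries. By Hurwitz' theorem the unital members of $\mathcal A$ are $\R$, $\C$, $\HH$ and $\OO$. In each of them we write $K$ for the conjugation $x\mapsto\overline x$.

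For $f,g\in O(A)$, the \emph{isotope} $A_{f,g}\in\mathcal A$ is the space $A$ with the product $x\cdot y=f(x)g(y)$. Any $\phi\in\Aut(A)$ is an isomorphism $A_{f,g}\to A_{\phi f\phi^{-1},\phi g\phi^{-1}}$. Using the maps $\pm\Id$ we also get, for any choice of the two signs,
\begin{equation}\label{E:sign}
A_{\pm f,\pm g}\simeq A_{f,g}.
\end{equation}
If $\dim A>1$, then by connectedness the signs of $\det L_x$ and $\det R_x$ do not depend on $x\neq0$. They form an invariant called the \emph{double sign} \cite{DD}. Passing from $A$ to $A_{f,g}$ multiplies it by $(\det g,\det f)$.

Our first tool is Kaplansky's trick \cite{Ka}.

\begin{Lma}\label{L:Kap}
Let $x_0,y_0$ be unit vectors in $A\in\mathcal A$. Then $A$ can be identified with an isotope $\A_{f,g}$, where $\A\in\{\R,\C,\HH,\OO\}$, and $f=R_{y_0}$ and $g=L_{x_0}$ are multiplication operators of $A$. Each automorphism of $A$ fixing $x_0$ and $y_0$ is an automorphism of $\A$ commuting with $f$ and $g$.
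\end{Lma}

\begin{proof}
The algebra $A_{f^{-1},g^{-1}}$ has unity $x_0y_0$, so Hurwitz' theorem applies. An automorphism fixing $x_0$ and $y_0$ commutes with $f$ and $g$, and hence preserves the new product.
\end{proof}

We may change the identification by any automorphism of $\A$. The second tool is a variant of \cite[Lemma 2.4]{Al}, where it is derived from triality.

\begin{Lma}\label{L:fix}
Let $\phi:\OO_{f,g}\to\OO_{f',g'}$ be an isomorphism. Suppose that $f$ and $g$ fix a vector $w\ne0$, and that $f'$ and $g'$ fix $\phi(w)$. Then $\phi\in\Aut(\OO)$ and $(f',g')=(\phi f\phi^{-1},\phi g\phi^{-1})$.
\end{Lma}

\begin{proof}
In $\OO_{f,g}$, left multiplication by $f^{-1}(1)$ is $g$. Hence $f^{-1}(1)$ is the unique solution $x$ of $x\cdot w=w$. The same holds in $\OO_{f',g'}$ for $\phi(w)$. So $\phi$ maps $f^{-1}(1)$ to $f'^{-1}(1)$, and $\phi g\phi^{-1}=g'$. Symmetrically, $\phi f\phi^{-1}=f'$. Therefore $\phi$ preserves the product $xy=f^{-1}(x)\cdot g^{-1}(y)$.
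\end{proof}

\subsection{Derivations}
For $A\in\mathcal A$, the group $\Aut(A)$ is closed in $O(A)$ and has Lie algebra $\Der(A)$. Let $S(A)$ be the commutator subgroup of its identity component; it is compact, connected and semisimple. An \emph{$\su_2$-subgroup} of $\Aut(A)$ is a connected Lie subgroup with Lie algebra $\su_2$. All such subgroups lie in $S(A)$, and one exists precisely when $\Der(A)$ is non-abelian. The \emph{type} of an $\su_2$-subgroup $H$ is the partition of $\dim A$ into the dimensions of the irreducible $H$-summands of $A$. The fixed points of $H$ form a subalgebra $A^H$.

\begin{Lma}\label{L:types}
The type of an $\su_2$-subgroup $H$ of $\Aut(A)$ is one of
\[1+3,\qquad 1+7,\qquad 1+3+4,\qquad 1+1+3+3,\qquad 1+1+1+1+4,\qquad 3+5.\]
\end{Lma}

\begin{proof}
The group $SU_2$ has one irreducible real module in each odd dimension, on which $-1$ acts trivially, one in each dimension divisible by four, on which $-1$ acts as $-\Id$, and no others. Since $-\Id\notin\Aut(A)$, the types $4$, $8$ and $4+4$ do not occur. Since $\dim A^H\in\{0,1,2,4\}$ by Lemma \ref{L:Kap}, neither do $1+1+1+5$ and $1+1+1+1+1+3$. The remaining non-trivial modules of dimension $1$, $2$, $4$ or $8$ are those listed.
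\end{proof}

\begin{Prp}\label{P:standard}
If $\Aut(A)$ has an $\su_2$-subgroup $H$ of type $1+3$ or $1+7$, then $A\simeq\A_{K^j,K^i}$ with $\A\in\{\HH,\OO\}$ and $i,j\in\{0,1\}$. In dimension at most four, the algebras in $\mathcal A$ with non-abelian derivation algebra are classified by the four algebras $\HH_{K^j,K^i}$.
\end{Prp}

\begin{proof}
Apply Lemma \ref{L:Kap} with $x_0,y_0\in A^H$. The maps $f$ and $g$ commute with $H$, so they act by signs on $\R1$ and on the odd-dimensional irreducible module $1^\bot$. Hence $f,g\in\{\pm\Id,\pm K\}$, and \eqref{E:sign} applies. The four algebras $\HH_{K^j,K^i}$ admit $\Aut(\HH)\simeq SO_3$ as automorphisms and have different double signs.
\end{proof}

From now on $A$ has dimension eight.

\section{Two Eight-Dimensional Algebras}
\subsection{The Octonions}
Write $\OO=\HH\oplus\HH z$, with the product
\[(x+yz)(x'+y'z)=(xx'-\overline{y'}y)+(y'x+y\overline{x'})z.\]
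We identify $\C$ with the span of $1$ and $z$; note that this copy of $\C$ does not lie in $\HH$. The unit spheres of $\C$ and $\HH$ are denoted by $\mathbb S^1$ and $\T$. Put
\[W_1=\R1,\qquad W_3=\HH\cap1^\bot,\qquad W_4=\HH z.\]
Then $\C^\bot=\C W_3\simeq\C\otimes_\R W_3$. For $s,t\in\C$ and $w,w'\in W_3$ we have
\begin{equation}\label{E:mult}
s(tw)=(st)w,\qquad (tw)s=(\overline st)w,\qquad (sw)(tw')\in\overline{st}\,(w\times w')+\C,
\end{equation}
as one checks for $s,t\in\{1,z\}$. We use the following classical facts; see \cite{SV}, and \cite{BS} for (O4).
\begin{enumerate}[(O1)]
\item The group $G_2=\Aut(\OO)$ is compact of rank two. It is transitive on the subalgebras of dimension two, and on those of dimension four.
\item The stabilizer of $\HH$ in $G_2$, which we call $SO_4$, consists of the maps
\[\phi_{p,q}(x+yz)=qx\overline q+(py\overline q)z,\qquad p,q\in\T.\]
\item The pointwise stabilizer of $\C$ in $G_2$, which we call $SU_3$, is the special unitary group of the left $\C$-space $\C^\bot$.
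\item Each closed connected semisimple subgroup of $G_2$ of rank two is conjugate to $SO_4$, $SU_3$ or $G_2$.
\item (Triality.) For each $h\in SO(\OO)$ there are $h_1,h_2\in SO(\OO)$, unique up to a common sign, such that $h(xy)=h_1(x)h_2(y)$ for all $x,y$.
\end{enumerate}
The spaces $W_1$, $W_3$ and $W_4$ are absolutely irreducible $SO_4$-modules. We match them with the following $\su_2$-subgroups of $SO_4$:
\[\begin{array}{ll}
H_1=\{\phi_{1,q}\mid q\in\T\},&\text{of type }1+3+4,\\
H_3=\{\phi_{q,q}\mid q\in\T\},&\text{of type }1+1+3+3,\\
H_4=\{\phi_{p,1}\mid p\in\T\},&\text{of type }1+1+1+1+4.
\end{array}\]

\subsection{The Okubo Algebra}
The traceless Hermitian $3\times3$ matrices, with
\[x*y=\mu xy+\overline\mu yx-\tfrac13\tr(xy)I,\qquad \mu=\tfrac16(3+\sqrt{-3}),\qquad \|x\|^2=\tfrac16\tr(x^2),\]
form an algebra $P\in\mathcal A$, found by Okubo \cite{Ok}; see also \cite{El}. The group $PSU_3$ acts on it by conjugation, as a group of automorphisms, and $P$ is the adjoint module. Transposition is an orthogonal map $\sigma$ normalizing $PSU_3$. Its eigenspaces for $-1$ and $1$ have dimensions $3$ and $5$, so $\det\sigma=-1$. They are the irreducible summands of $P$ under the real subgroup $SO_3\subset PSU_3$.

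\subsection{Conjugacy of Subgroups}
\begin{Lma}\label{L:conj}
In each of the groups $SO_4$, $SU_3$, $PSU_3$ and $G_2$, two $\su_2$-subgroups of the same type, other than $1+7$, are conjugate. The types occurring are those of $H_1$, $H_3$ and $H_4$ in $SO_4$, those of $H_3$ and $H_4$ in $SU_3$, and $1+3+4$ and $3+5$ in $PSU_3$.
\end{Lma}

\begin{proof}
A copy of $\su_2$ in $\su_2\times\su_2$ is a factor or the graph of an automorphism, which is inner. This settles $SO_4$. Up to equivalence, $SU_2$ has two non-trivial unitary representations of degree three. So $SU_3$ and $PSU_3$ each have two classes of $\su_2$-subgroups, represented by $SU_2$ and $SO_3$, and these have the stated types.

An $\su_2$-subgroup $H$ of $G_2$ fixes $1$, so its type is not $3+5$. If the type contains a $4$, then the central involution of $H$ has a four-dimensional fixed subalgebra, which $H$ preserves. By (O1), $H$ is then conjugate into $SO_4$. If the type is $1+1+3+3$, then $\dim\OO^H=2$, and $H$ is conjugate into $SU_3$.
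\end{proof}

\section{Algebras with a Subgroup of Given Type}
\subsection{The Types of $H_1$, $H_3$ and $H_4$}
For $d\in\{1,3,4\}$ set
\[X_d=\{f\in O(\OO)\mid f\text{ commutes with }H_d\text{ and fixes }W_d\text{ pointwise}\}.\]
Clearly $H_d\subseteq\Aut(\OO_{f,g})$ for $f,g\in X_d$. By Schur's lemma, the orthogonal maps commuting with $H_3$ are the maps
\[f=f_0\oplus f_1:\ s+tw\mapsto f_0(s)+f_1(t)w\qquad(s,t\in\C,\ w\in W_3),\]
with $f_0,f_1\in O(\C)$. Those commuting with $H_1$ act by signs on $W_1$ and $W_3$, and by $yz\mapsto(ay)z$ on $W_4$, with $a\in\T$. Finally $X_4=O(\HH)$. With $j,m$ ranging over $\{0,1\}$, this gives
\begin{equation}\label{E:X}
\begin{array}{ll}
X_1=\{K^j\tau_a\mid a\in\T\},&\tau_a=\phi_{a,1},\\[2pt]
X_3=\{U_a^{j,m}\mid a\in\mathbb S^1\},&U_a^{j,m}=aK^{j+m}\oplus K^m,\\[2pt]
X_4=\{T_{a,b}^j\mid a,b\in\T\},&T_{a,b}^j(x+yz)=aK^j(x)b+yz.
\end{array}
\end{equation}
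In each row the listed element has determinant $(-1)^j$. The parameters are unique, except that $T^j_{a,b}=T^j_{-a,-b}$.

Put $N_1=N_4=SO_4$ and $N_3=\{\phi_{\pm q,q}\mid q\in\T\}=H_3\times\{\Id,\tau_{-1}\}$, where $\tau_{-1}=K\oplus K$. The group $N_d$ acts on $X_d$ by conjugation, according to the rules
\begin{equation}\label{E:act}
\begin{gathered}
\phi_{p,q}K^j\tau_a\phi_{p,q}^{-1}=K^j\tau_{pa\overline p},\qquad
\phi_{p,q}T^j_{a,b}\phi_{p,q}^{-1}=T^j_{qa\overline q,qb\overline q},\\
\tau_{-1}U_a^{j,m}\tau_{-1}=U_{\overline a}^{j,m}.
\end{gathered}
\end{equation}
The next result is the core of the proof.

\begin{Prp}\label{P:core}
Let $d\in\{1,3,4\}$.
\begin{enumerate}[(i)]
\item If $\Aut(A)$ has an $\su_2$-subgroup $H$ of the same type as $H_d$, then $A\simeq\OO_{f,g}$ for some $f,g\in X_d$.
\item Let $f,g,f',g'\in X_d$, and let $\phi:\OO_{f,g}\to\OO_{f',g'}$ be an isomorphism normalizing $H_d$. Then some element of $N_d$ conjugates $(f,g)$ to $(f',g')$. Unless $d=3$ and $f'_1=g'_1=\Id$, the map $\phi$ is itself such an element.
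\end{enumerate}
\end{Prp}

\begin{proof}
(i) For any unit vectors $x_0,y_0\in A^H$, Lemmas \ref{L:Kap} and \ref{L:conj} give a presentation $A=\OO_{f,g}$ in which $H=H_d$, and in which $f=R_{y_0}$ and $g=L_{x_0}$ commute with $H_d$. We must choose $x_0$ and $y_0$ so that $f$ and $g$ fix $W_d$ pointwise.

If $d=1$, let $x_0=y_0$ be the non-zero idempotent of the one-dimensional algebra $A^H$.

If $d=4$, let $V=(A^H)^\bot$ and take $0\neq w\in V$. Multiplication by an element of $A^H$ commutes with $H$, and so preserves $V$. Hence $x\mapsto x\cdot w$ and $y\mapsto w\cdot y$ are injective linear maps $A^H\to V$, and they are bijective since both spaces have dimension four. Choose $x_0,y_0\in A^H$ with $x_0\cdot w=w=w\cdot y_0$. These are unit vectors. The fixed spaces of $L_{x_0}$ and $R_{y_0}$ are submodules containing $w$, so they contain the irreducible module $V=W_4$.

Let $d=3$. Call an irreducible three-dimensional submodule $V$ \emph{closed} if $V\cdot V\subseteq A^H+V$; this notion depends only on $A$ and $H$. In any presentation as above, $f=f_0\oplus f_1$ and $g=g_0\oplus g_1$, and the irreducible three-dimensional submodules are the spaces $tW_3$ with $t\in\mathbb S^1$. By \eqref{E:mult},
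\begin{equation}\label{E:closed}
tW_3\text{ is closed}\iff t\,f_1(t)\,g_1(t)\in\R.
\end{equation}
On $\mathbb S^1$, each of $f_1$ and $g_1$ is a constant times $t^{\pm1}$. So $tf_1(t)g_1(t)$ is a constant times $t^3$, $t$ or $t^{-1}$, and a closed submodule $V=tW_3$ exists. Define unit vectors $x_0,y_0\in\C=A^H$ by
\[f_0(x_0)g_1(t)=t=\overline{g_0(y_0)}f_1(t).\]
By \eqref{E:mult}, the operators $L_{x_0}$ and $R_{y_0}$ of $A$ fix $V$ pointwise.

Now pass to a presentation given by these $x_0$ and $y_0$, and reuse the letters $f$, $g$ and $t$. Then $V=tW_3$ with $f_1(t)=g_1(t)=t$. By \eqref{E:closed}, $t^3=\pm1$, and changing the sign of $t$ we may assume that $t^3=1$. The map $\rho_t=\Id\oplus\, t\Id$ is central in $SU_3\supset H_3$ and takes $W_3$ to $V$. Conjugating $f$ and $g$ by $\rho_t^{-1}$ therefore puts them in $X_3$.

(ii) The map $\phi$ preserves the fixed space of $H_d$ and its orthogonal complement, so $\phi(W_d)=W_d$ if $d\ne3$. If $d=3$, then $W_3$ is closed in $\OO_{f,g}$, whence $\phi(W_3)=tW_3$ is closed in $\OO_{f',g'}$. Since $f'_1,g'_1\in\{\Id,K\}$, condition \eqref{E:closed} forces $t=\pm1$ unless $f'_1=g'_1=\Id$. In that case we may take $t^3=1$. Then $\rho_t$ is an automorphism of $\OO_{f',g'}$ commuting with $H_3$, and we replace $\phi$ by $\rho_t^{-1}\phi$.

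Thus $\phi(W_d)=W_d$ in all cases. By Lemma \ref{L:fix}, $\phi$ belongs to $G_2$ and conjugates $(f,g)$ to $(f',g')$. It preserves $\HH$, which is the fixed space of the centre of $H_1$, and equals both $W_1+W_3$ and $W_4^\bot$. So $\phi=\phi_{p,q}$ by (O2). If $d=3$, then $\phi$ also preserves $\C$, and $p=\pm q$.
\end{proof}

\begin{Ex}\label{Ex:Okubo}
We locate $P$ in the family $d=1$, recovering a description known from \cite{EP0}. The lower block $SU_2$ has type $1+3+4$ on $P$ and fixes the idempotent $e=\operatorname{diag}(2,-1,-1)$. On the three-dimensional summand, $L_e=R_e=-\Id$. The four-dimensional summand has complex coordinates $x_{12},x_{13}$, which $L_e$ multiplies by $2\mu-\overline\mu=(1+\sqrt{-3})/2$, and $R_e$ by the conjugate number. On this summand $-L_e$ and $-R_e$ are thus mutually inverse of order three. By the proof above, $P\simeq\OO_{K\tau_a,K\tau_{\overline a}}$ with $a\in\T$ of order three. In particular $P$ has double sign $(-,-)$.
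\end{Ex}

\subsection{The Type $3+5$}
Here there is no fixed vector, and triality replaces Lemma \ref{L:Kap} as the means of transferring symmetries.

\begin{Prp}\label{P:35}
Let $\Gamma$ be a connected Lie subgroup of $\Aut(A)$.
\begin{enumerate}[(i)]
\item If $\Gamma$ is an $\su_2$-subgroup of type $3+5$, then $A$ is isomorphic to exactly one of the algebras $P_{\sigma^{1-j},\sigma^{1-i}}$ with $i,j\in\{0,1\}$. Each of them has such a subgroup.
\item If $\Gamma$ has Lie algebra $\su_3$ and $A$ is its adjoint module, then some isomorphism $A\to P$ carries $\Gamma$ to $PSU_3$.
\end{enumerate}
\end{Prp}

\begin{proof}
Both $A$ and $P$ are isotopes of $\OO$, so we may assume that $A=P_{f',g'}$. Statement (O5) passes to any isotope of $\OO$ upon conjugating $h_1$ and $h_2$ by the twisting maps, and hence it holds in $P$.

Let $\Gamma_0$ be $SO_3$ in case (i) and $PSU_3$ in case (ii). Equivalent orthogonal representations are isometrically equivalent, so $h\Gamma h^{-1}=\Gamma_0$ for some $h\in O(P)$. As $\sigma$ normalizes $\Gamma_0$, we may assume that $\det h=1$. By triality, $h$ is an isomorphism $A\to P_{f,g}$, where $f=h_1f'h^{-1}$ and $g=h_2g'h^{-1}$. Each $\phi\in\Gamma_0$ is now an automorphism of both $P$ and $P_{f,g}$, which means that
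\[\phi(x)*\phi(y)=\phi(x*y)=f\phi f^{-1}(x)*g\phi g^{-1}(y).\]
By uniqueness in (O5), $(f\phi f^{-1},g\phi g^{-1})=\pm(\phi,\phi)$, and the sign is $+$ since $\Gamma_0$ is connected. Schur's lemma gives $f,g\in\{\pm\Id,\pm\sigma\}$ in case (i), and $f,g\in\{\pm\Id\}$ in case (ii). The signs are removed by \eqref{E:sign}. Finally, $\sigma$ commutes with $SO_3$, and $P_{\sigma^{1-j},\sigma^{1-i}}$ has double sign $((-1)^i,(-1)^j)$.
\end{proof}

\section{The Isomorphism Problem}
\subsection{Algebras with Several $\su_2$-Subgroups}
If $\dim S(A)=3$, then $S(A)$ is the only $\su_2$-subgroup of $\Aut(A)$. The other possibilities are as follows. The bound on the rank in the proof goes back to \cite{BO1}.

\begin{Lma}\label{L:large}
Suppose that $S=S(A)$ has dimension greater than three. Then either $A$ can be identified with $P$ so that $S=PSU_3$, or $A$ can be identified with some $\OO_{f,g}$ so that $S$ is $SO_4$, $SU_3$ or $G_2$ and commutes with $f$ and $g$.
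\end{Lma}

\begin{proof}
The rank of $S$ is at least two. If $A^S\neq0$, then Lemma \ref{L:Kap} and (O4) give the second alternative. Assume that $A^S=0$.

Choose $\delta\in\Der(A)$ with $\exp(\R\delta)$ dense in a maximal torus of $S$. In the complexification of $A$, let $x$ be an eigenvector of $\delta$ whose eigenvalue $\lambda$ has maximal modulus. The complex conjugate $x'$ of $x$ has eigenvalue $-\lambda\neq\lambda$. Since $\pm2\lambda$ are not eigenvalues, $x^2=x'^2=0$. So $\delta$ annihilates $(x+x')^2=xx'+x'x$, which is a non-zero element of $A$. By Lemma \ref{L:Kap} the torus embeds in $G_2$. Hence $S$ has rank two, and its Lie algebra is $\su_2\times\su_2$, $\mathfrak g_2$, $\mathfrak{so}_5$ or $\su_3$.

In the first case, let $H$ and $H'$ be the two factors. The type of $H$ is not $3+5$, for then its centralizer in $O(A)$ would be finite. So $A^H$ is a non-zero subalgebra of dimension at most four, preserved by $H'$. By Lemma \ref{L:types}, $H'$ fixes a non-zero vector in it, contrary to $A^S=0$.

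The non-trivial irreducible real modules of dimension at most eight have dimension $7$ for $\mathfrak g_2$, dimensions $5$ and $8$ for $\mathfrak{so}_5$, and dimensions $6$ and $8$ for $\su_3$. As $A^S=0$, the module $A$ is the spin module of $\mathfrak{so}_5$ or the adjoint module of $\su_3$. The former would give $-\Id\in S$. To the latter, Proposition \ref{P:35}(ii) applies.
\end{proof}

\begin{Prp}\label{P:iso}
Let $d\in\{1,3,4\}$ and $f,g,f',g'\in X_d$. Then $\OO_{f,g}\simeq\OO_{f',g'}$ if and only if $(f,g)$ and $(f',g')$ are conjugate under $N_d$.
\end{Prp}

\begin{proof}
The condition is sufficient since $N_d\subset G_2$. Conversely, if $\phi$ is an isomorphism, then $\phi H_d\phi^{-1}$ and $H_d$ are $\su_2$-subgroups of $S(\OO_{f',g'})$ of the same type. By Lemmas \ref{L:large} and \ref{L:conj} they are conjugate in that group. After composing $\phi$ with an automorphism, we can therefore apply Proposition \ref{P:core}(ii).
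\end{proof}

\subsection{The Four Families}
\begin{Thm}\label{T:main}
Let $i,j\in\{0,1\}$. Up to isomorphism, the eight-dimensional real division composition algebras with non-abelian derivation algebra and double sign $((-1)^i,(-1)^j)$ are precisely the following, in the notation of \eqref{E:X}.
\begin{enumerate}[(I)]
\item $\OO_{K^j\tau_a,K^i\tau_b}$, where $(a,b)\in(\T)^2$.
\item $\OO_{T^j_{a_1,b_1},T^i_{a_2,b_2}}$, where $(a_1,b_1,a_2,b_2)\in(\T)^4\setminus\{\pm1\}^4$.
\item $\OO_{U_a^{j,m},U_b^{i,n}}$, where $(m,n)\in\{(0,1),(1,0),(1,1)\}$, and $(a,b)\in(\mathbb S^1)^2$ is different from $((-1)^j,(-1)^i)$.
\item $P_{\sigma^{1-j},\sigma^{1-i}}$, provided that $(i,j)\neq(1,1)$.
\end{enumerate}
Algebras from different families are not isomorphic. Two algebras from the same family are isomorphic if and only if their parameters agree
\begin{itemize}
\item in \textup{(I)}, up to simultaneous conjugation by an element of $\T$;
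\item in \textup{(II)}, up to simultaneous conjugation by an element of $\T$, and independent changes of sign of the pairs $(a_1,b_1)$ and $(a_2,b_2)$;
\item in \textup{(III)}, up to replacing $(a,b)$ by $(\overline a,\overline b)$.
\end{itemize}
\end{Thm}

\begin{proof}
For $d\in\{1,3,4\}$, let $\mathcal F_d$ be the class of algebras having an $\su_2$-subgroup of the type of $H_d$, and let $\mathcal F_5$ be the class of those having one of type $3+5$. By Lemma \ref{L:types} and Proposition \ref{P:standard}, and since $\OO_{K^j,K^i}\in\mathcal F_1$, the union of the four classes consists of all eight-dimensional $A\in\mathcal A$ with $\Der(A)$ non-abelian. Propositions \ref{P:core}(i) and \ref{P:35}(i) list the members of each class. Proposition \ref{P:iso} and \eqref{E:act} give the stated isomorphism criteria. It remains to remove the overlaps.

An algebra in two classes has $\dim S(A)>3$. By Lemmas \ref{L:large} and \ref{L:conj}, the classes containing it are
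\[\begin{array}{ll}
\mathcal F_1,\ \mathcal F_3\text{ and }\mathcal F_4,&\text{if }S(A)\simeq SO_4\text{ or }G_2,\\
\mathcal F_3\text{ and }\mathcal F_4,&\text{if }S(A)\simeq SU_3,\\
\mathcal F_1\text{ and }\mathcal F_5,&\text{if }A\simeq P.
\end{array}\]
We keep the algebras of the first and third kinds only in $\mathcal F_1$, and those of the second kind only in $\mathcal F_4$. This makes the classes disjoint, and turns $\mathcal F_1$ and $\mathcal F_5$ into (I) and (IV). To see what is left of $\mathcal F_4$ and $\mathcal F_3$, let $A=\OO_{f,g}$ with $f,g\in X_d$.

We claim that $A$ is of the first kind if and only if $f$ and $g$ commute with $SO_4$. If they do, then $A$ lies in $\mathcal F_1$, $\mathcal F_3$ and $\mathcal F_4$. Conversely, by Lemma \ref{L:large} an algebra of the first kind is isomorphic to some $\OO_{f',g'}$ with $f'$ and $g'$ commuting with $SO_4$. These maps act by signs on $W_1$, $W_3$ and $W_4$, so by \eqref{E:sign} we may take them in $X_d$. As $N_d\subseteq SO_4$, Proposition \ref{P:iso} gives $(f,g)=(f',g')$, proving the claim.

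By \eqref{E:act}, $T^j_{a,b}$ commutes with $SO_4$ exactly when $a,b\in\{\pm1\}$. So (II) is what remains of $\mathcal F_4$. The map $U_a^{j,m}$ sends $1$ to $a$ and $z$ to $(-1)^{j+m}az$, and acts as $(-1)^m$ on $zW_3$. Hence it commutes with $SO_4$ exactly when $a=(-1)^j$.

Finally let $d=3$. If $f_1=g_1=\Id$, then $SU_3\subseteq S(A)$, and $A$ has been removed from $\mathcal F_3$. Conversely, suppose that $S=S(A)\simeq SU_3$. By Lemma \ref{L:large}, $A^S$ is two-dimensional with irreducible complement. Hence $A^S=A^{H_3}=\C$. The maps $f$ and $g$ are multiplication operators of $A$ by $g^{-1}(1),f^{-1}(1)\in\C$, so they commute with $S$. Since they fix $W_3$ pointwise, they fix $\C^\bot$ pointwise, that is, $f_1=g_1=\Id$. So (III) is what remains of $\mathcal F_3$.
\end{proof}

The eight blocks of \cite{P,Al} played no part in the proof, but they can now be read off.

\begin{Cor}\label{C:blocks}
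The algebras of Theorem \ref{T:main} decompose into irreducible $\Der(A)$-modules as follows.
\begin{enumerate}[(I)]
\item As $1+7$ if $a=b=1$; as $8$ if $i=j=1$, $a$ has order three and $b=\overline a$; and as $1+3+4$ otherwise.
\item As $1+1+1+1+4$ if the four parameters do not all commute. If they commute, as $1+1+6$ when $b_1=(-1)^ja_1$ and $b_2=(-1)^ia_2$, and as $1+1+2+4$ otherwise.
\item As $1+1+3+3$.
\item As $3+5$.
\end{enumerate}
\end{Cor}

\begin{proof}
The identity component $\Gamma$ of $\Aut(A)$ normalizes $S=S(A)$, and so preserves each isotypic component of the $S$-module $A$. In (I) and (IV) these components are irreducible. The algebras with $S\simeq G_2$ are the $\OO_{K^j,K^i}$, by Lemma \ref{L:large} and \eqref{E:sign}, and $P$ was located in Example \ref{Ex:Okubo}. This gives (I) and (IV). In (III) we have $S=H_3$, and Proposition \ref{P:core}(ii) gives $\Aut(A)\subseteq N_3$, whence $\Gamma=H_3$.

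For $A=\OO_{f,g}$ in (II), either $S=H_4$ or $S\simeq SU_3$. In the second case, the proof of the theorem shows that $A\simeq\OO_{f',g'}$ with $f'$ and $g'$ trivial on $\C^\bot$. Moving $\C$ into $\HH$ by (O1) and using Proposition \ref{P:iso}, we see that $f$ and $g$ are trivial on $C^\bot$ for some two-dimensional subalgebra $C\subset\HH$. Conversely, such $f$ and $g$ commute with a conjugate of $SU_3$. The orthogonal maps trivial on $C^\bot$ are the $T^j_{a,(-1)^ja}$ with $a\in C\cap\T$, because these are trivial there and induce all of $O(C)$. This is the stated condition on the parameters. Moreover $\Gamma$ acts trivially on the two-dimensional algebra $A^S$, as it would otherwise induce $-\Id$ there. So the decomposition is $1+1+6$.

If $S=H_4$, then by Proposition \ref{P:core}(ii) and \eqref{E:act}, $\Gamma$ consists of the $\phi_{p,q}$ with $q$ commuting with all four parameters. Here $q$ runs through a circle if the parameters commute, and $q=\pm1$ if they do not.
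\end{proof}

\section{Normal Forms}
It remains to pick representatives for the parameters in (I) and (II). Conjugation by $\T$ acts on $\HH$ as the rotation group of $W_3$. Fix an orthonormal pair $u,v\in W_3$, and take coordinates in the basis $(1,u,v,uv)$.

Call a tuple of quaternions \emph{echelon} if its first member outside $\R$ lies in $\R+\R_{>0}u$, and its first member outside $\R+\R u$ lies in $\R+\R u+\R_{>0}v$. These two members are the \emph{pivots}; a missing pivot imposes no condition. For instance, the echelon pairs in $(\T)^2$ are
\begin{equation}\label{E:pairs}
\bigl(\cos\alpha+u\sin\alpha,\ \cos\beta+(u\cos\gamma+v\sin\gamma)\sin\beta\bigr),
\end{equation}
where $\alpha,\beta,\gamma\in[0,\pi]$, and $\gamma=0$ if $\sin\alpha\sin\beta=0$.

For (II) we must also account for the group $E=\{\pm1\}^2$. It multiplies the $k$th member of a quadruple by a character $\chi_k$, where $\chi_1=\chi_2$ and $\chi_3=\chi_4$ are the two projections of $E$. Given an echelon quadruple, let $\psi_u$ and $\psi_v$ be the characters $\chi_k$ at the positions of the first and second pivots, taking the trivial character for a missing pivot. Put $\psi_1=1$ and $\psi_{uv}=\psi_u\psi_v$. For $e\in\{1,u,v,uv\}$, give the $e$-coordinate of the $k$th member the \emph{weight} $\psi_e\chi_k$.

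Order the sixteen coordinates by $e$, and then by $k$. \emph{Mark} each non-zero coordinate whose weight is not in the group generated by the weights of the earlier non-zero coordinates. At most two are marked. We call the echelon quadruple \emph{reduced} if its marked coordinates are positive. If $a_1$ and $a_2$ have non-zero real parts, for example, this just says that those real parts are positive.

\begin{Lma}\label{L:normal}
Each tuple of quaternions is conjugate to exactly one echelon tuple. Each quadruple is equivalent, under conjugation and $E$, to exactly one reduced quadruple.
\end{Lma}

\begin{proof}
One rotation puts the first pivot in position, and a rotation about $u$ then does the same for the second. A rotation taking one echelon tuple to another fixes $u$ if there is a first pivot, and also $v$ if there is a second. In every case it fixes the whole tuple.

Let $x$ be an echelon quadruple and let $\varepsilon\in E$. The rotation $e\mapsto\psi_e(\varepsilon)e$ takes $\varepsilon x$ back to echelon form. So the echelon quadruples equivalent to $x$ are obtained by multiplying each coordinate by the value of its weight at some $\varepsilon$. This changes neither the weights nor the marks. The weights of the marked coordinates are independent, so some $\varepsilon$ makes these coordinates positive. They generate the weights of all non-zero coordinates, so the resulting quadruple is unique.
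\end{proof}

Proposition \ref{P:standard}, Theorem \ref{T:main} and Lemma \ref{L:normal} together give the classification.

\begin{Thm}\label{T:list}
Every finite-dimensional real division composition algebra with non-abelian derivation algebra is isomorphic to exactly one algebra in the following list, where $i,j\in\{0,1\}$, and every algebra in the list has a non-abelian derivation algebra.
\begin{enumerate}[(i)]
\item The algebras $\HH_{K^j,K^i}$.
\item The algebras \textup{(I)} with $(a,b)$ as in \eqref{E:pairs}.
\item The algebras \textup{(II)} with $(a_1,b_1,a_2,b_2)$ reduced.
\item The algebras \textup{(III)} in which either $a$ has positive $z$-coordinate, or $a=\pm1$ and $b$ has non-negative $z$-coordinate.
\item The three algebras \textup{(IV)}.
\end{enumerate}
\end{Thm}

\begin{Rk}
By Corollary \ref{C:blocks}, the families (I)--(IV) exhaust the categories called $\mathcal L_0$, $\mathcal H_0$, $\mathcal D_{1,1,3,3}$ and $\mathcal D_{3,5}$ in \cite{Al}, and treated there in Theorems 4.6, 4.9, 5.12 and 5.2, respectively. Our $\tau_a$ is the $\tau_{\overline a}$ of that paper, and conjugation of the parameters by $q$ is realized in both (I) and (II) by the isomorphism $\phi_{q,q}$.

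That two continuous parameters suffice in (III) is due to Elduque \cite[Proposition 5.6]{Al}. Here it comes from the existence of a closed submodule. The uniqueness of that submodule gives the direct explanation of the isomorphism criterion that is left open in \cite[Remark 5.13]{Al}. Our criterion agrees with that remark, where $a$ and $b$ have arguments $2\alpha$ and $2\beta$. The domain printed in \cite[Theorem 5.12]{Al} needs a small correction: it contains both $(0,\beta)$ and $(0,\pi-\beta)$, which give isomorphic algebras, so one should require $\beta\le\pi/2$ when $\alpha=0$.
\end{Rk}

\begin{thebibliography}{99}
\bibitem{Alb} A. A. Albert, \emph{Absolute valued real algebras}, Ann. of Math. (2) \textbf{48} (1947), 495--501.
\bibitem{Al} S. Alsaody, \emph{Classification of the finite-dimensional real division composition algebras having a non-abelian derivation algebra}, arXiv:1404.1896. References are to the version of April 2014.
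\bibitem{Al2} S. Alsaody, \emph{Composition algebras and outer automorphisms of algebraic groups}, arXiv:1504.01278.
\bibitem{BO1} G. M. Benkart and J. M. Osborn, \emph{The derivation algebra of a real division algebra}, Amer. J. Math. \textbf{103} (1981), 1135--1150.
\bibitem{BO2} G. M. Benkart and J. M. Osborn, \emph{An investigation of real division algebras using derivations}, Pacific J. Math. \textbf{96} (1981), 265--300.
\bibitem{BS} A. Borel and J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. \textbf{23} (1949), 200--221.
\bibitem{Ca} A. Calder\'on, A. Kaidi, C. Mart\'in, A. Morales, M. Ram\'irez and A. Rochdi, \emph{Finite-dimensional absolute-valued algebras}, Israel J. Math. \textbf{184} (2011), 193--220.
\bibitem{DD} E. Darp\"o and E. Dieterich, \emph{The double sign of a real division algebra of finite dimension greater than one}, arXiv:1110.2572.
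\bibitem{DZ} D. \v Z. \DJ okovi\'c and K. Zhao, \emph{Real division algebras with large automorphism group}, J. Algebra \textbf{282} (2004), 758--796.
\bibitem{El} A. Elduque, \emph{Composition algebras}, arXiv:1810.09979.
\bibitem{EP0} A. Elduque and J. M. P\'erez-Izquierdo, \emph{Composition algebras with associative bilinear form}, Comm. Algebra \textbf{24} (1996), 1091--1116.
\bibitem{EP} A. Elduque and J. M. P\'erez-Izquierdo, \emph{Composition algebras with large derivation algebras}, J. Algebra \textbf{190} (1997), 372--404.
\bibitem{Ka} I. Kaplansky, \emph{Infinite-dimensional quadratic forms admitting composition}, Proc. Amer. Math. Soc. \textbf{4} (1953), 956--960.
\bibitem{Ok} S. Okubo, \emph{Pseudo-quaternion and pseudo-octonion algebras}, Hadronic J. \textbf{1} (1978), 1250--1278.
\bibitem{P} J. M. P\'erez-Izquierdo, \emph{Division composition algebras through their derivation algebras}, J. Algebra \textbf{303} (2006), 1--29.
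\bibitem{SV} T. A. Springer and F. D. Veldkamp, \emph{Octonions, Jordan Algebras and Exceptional Groups}, Springer, Berlin, 2000.
\end{thebibliography}
\end{document}
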